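\documentclass[12pt,twoside]{article}
\usepackage{amssymb,latexsym,amsthm,amsmath}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\begin{document}
\title{\bf Cyclic isotopes of Albert algebras:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent
We give a short proof, valid in all characteristics and using no invariants, of Thakur's theorem that Albert division algebras contain cyclic cubic subfields up to isotopy. The isotope and the subfield are obtained explicitly.
\end{abstract}

\section{Introduction}
The cyclicity problem for exceptional Jordan algebras goes back to Albert's paper \cite{A} of 1965.
\vskip1mm
\emph{Must an Albert division algebra have a cubic subfield that is Galois over the base field?}
\vskip1mm

For central associative division algebras of degree $3$, the answer is yes, by a theorem of Wedderburn \cite{W}. For Albert algebras, it is yes if the base field has characteristic not $2$ or $3$ and contains the cube roots of unity (Petersson-Racine \cite{PR}, Thm.~4), and also in characteristic $3$ (Petersson \cite{P1}). The general case is recorded as open in \cite{PT}. Thakur \cite{Th1} settled the question up to isotopy, and our purpose is to give a simpler proof of his result.

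\begin{theorem*}[Thakur]
Let $A$ be an Albert division algebra over a field $k$ of any characteristic. Then some isotope of $A$ contains a cyclic cubic field extension of $k$.
\end{theorem*}

The proof in \cite{Th1}, the only earlier one known to us, realizes $A$ by a Tits construction and applies Wedderburn's theorem inside an auxiliary Albert algebra. To produce that algebra, it uses the existence of distinguished involutions and the characterization of first Tits constructions by the invariant $f_3$ (\cite{P2}, 2.10, 4.10). To return to $A$, it uses the Serre-Rost invariant $g_3$, the theorem that $g_3$ detects division algebras, and the embedding theorem for cubic reducing fields (\cite{PR}, Thm.~2).

Of these ingredients, we keep only the Tits constructions and Wedderburn's theorem. The others are replaced by one observation: \emph{three elements of $A$ that span a plane, add up to zero and have the same norm determine a cyclic cubic subfield of an isotope.} The differences of a normal basis form such a triple, even when the cyclic extension they come from is defined only over a quadratic extension of $k$. The observation rests on the polynomial $t^3-mt^2-(m+3)t-1$ of Shanks \cite{Sh}, whose symmetry of order $3$ is classical (see also \cite{Se}, \S1.1). A closing remark, which the proof does not need, shows how to dispense with the Tits constructions and Wedderburn's theorem as well.

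The theorem has consequences for algebraic groups. It is the step by which \cite{Th2} reduces the $R$-triviality of the structure group of $A$, and with it the Tits-Weiss conjecture, to algebras that contain a cyclic cubic subfield.

In what follows, $k$ is an arbitrary field, and Jordan algebras are unital quadratic Jordan algebras over $k$. Our general reference is \cite{GPR}.

\section{Preliminaries}
We state the standard facts used in the proof. A convenient summary of (a) and (b), in arbitrary characteristic, is (\cite{GP}, \S\S2, 3).
\vskip2mm
\noindent
{\bf (a). Norms and isotopes.} An Albert algebra $A$ has dimension $27$ and carries a cubic form $N$, its \emph{norm}, with $N(1)=1$.
\begin{itemize}
\item[(i)] An element $x$ is invertible if and only if $N(x)\neq0$. Thus $A$ is a division algebra if and only if $N$ is anisotropic.
\item[(ii)] For invertible $x$, the isotope $A^{(x^{-1})}$ is an Albert algebra on the same vector space, with identity element $x$ and norm $N(x)^{-1}N$.
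\item[(iii)] If $y\in A$ and $f(t)=N(t1-y)$ is irreducible over $k$, then $y$ generates a subfield of $A$ isomorphic to $k[t]/(f)$. This comes from the Cayley-Hamilton equations $f(y)=(tf)(y)=0$ (see also \cite{GPR}, 46.6).
\end{itemize}
\noindent
{\bf (b). The Tits constructions.} By a theorem of Tits, extended to all characteristics by McCrimmon \cite{M2}, every Albert algebra $A$ has one of the following two forms. In both, $B$ is a central simple associative algebra of degree $3$ over a field $K$, with reduced norm $N_B$ and reduced trace $T_B$, and $\mu\in K^\times$.
\begin{itemize}
\item[(i)] $K=k$ and $A=B\oplus B\oplus B$, with
\[
N(a,b,c)=N_B(a)+\mu N_B(b)+\mu^{-1}N_B(c)-T_B(abc).
\]
\item[(ii)] $K/k$ is separable quadratic and $A=(B,\sigma)_+\oplus B$, with
\[
N(a,b)=N_B(a)+T_{K/k}\big(\mu N_B(b)\big)-T_B\big(abu\sigma(b)\big).
\]
Here $\sigma$ is a $K/k$-involution of $B$, $(B,\sigma)_+$ is its space of fixed elements, and $u\in(B,\sigma)_+$ satisfies $N_B(u)=N_{K/k}(\mu)$.
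\end{itemize}
In either case, we identify $B$ with the second summand of $A$. All we need is that $B$ is then a $k$-subspace of $A$ on which
\begin{equation}\label{norm}
N(b)=T_{K/k}\big(\mu N_B(b)\big).
\end{equation}
\noindent
{\bf (c). Wedderburn's theorem.} A central associative division algebra $B$ of degree $3$ over a field $K$ contains a cyclic cubic field extension $M$ of $K$ (\cite{W}; \cite{KMRT}, \S19). As for any maximal subfield, $N_B$ restricts to $N_{M/K}$ on $M$.

\section{Proof of the theorem}
We first prove the observation stated in the introduction, then deduce the theorem and an explicit form of it. Throughout, $A$ is an Albert division algebra over $k$.

\begin{lemma*}
Suppose $x,y,z\in A$ span a two-dimensional $k$-subspace and satisfy
\begin{equation}\label{triple}
x+y+z=0,\qquad N(x)=N(y)=N(z).
\end{equation}
Then $y$ generates a cyclic cubic subfield of $A^{(x^{-1})}$.
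\end{lemma*}

\begin{proof}
The elements $x,y$ are linearly independent and $N$ is anisotropic, so the monic cubic polynomial
\[
f(t)=N(tx-y)/N(x)
\]
has no root in $k$ and is irreducible. By {\bf 2.}({\bf a})-(ii), (iii), $y$ generates a subfield of $A^{(x^{-1})}$ isomorphic to $k(\theta)$, where $f(\theta)=0$. From \eqref{triple} we get $f(0)=-N(y)/N(x)=-1$ and $f(-1)=N(z)/N(x)=1$. Hence
\[
f(t)=t^3-mt^2-(m+3)t-1
\]
for some $m\in k$. Expanding shows that $t^3f(-1-t^{-1})=f(t)$. Thus $-1-\theta^{-1}$ is a root of $f$ in $k(\theta)$. It differs from $\theta$, since $\theta$ satisfies no quadratic equation over $k$. The cubic extension $k(\theta)/k$ therefore has a nontrivial automorphism, so it is cyclic.
\end{proof}

\begin{proof}[Proof of the theorem]
Take $B\subset A$ and $K$ as in {\bf 2.}({\bf b}). Since $N$ is anisotropic, so is $N_B$, by \eqref{norm}. Hence $B$ is a division algebra, and by {\bf 2.}({\bf c}) it contains a cyclic cubic extension $M/K$. Let $e_0,e_1,e_2$ be a normal basis of $M/K$ and put
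\[
x=e_0-e_1,\qquad y=e_1-e_2,\qquad z=e_2-e_0.
\]
These elements add up to zero, and $x,y$ are linearly independent. All three are conjugate under $\mathrm{Gal}(M/K)$, so $N_B(x)=N_B(y)=N_B(z)$. By \eqref{norm}, $N(x)=N(y)=N(z)$, and the lemma applies.
\end{proof}

\noindent
The argument also provides many such isotopes, together with an equation for the subfield.

\begin{corollary*}
In the notation of the preceding proof, let $0\neq b\in B$. The isotope of $A$ with identity element $b$ contains the cyclic cubic field
\[
k[t]/\big(t^3-mt^2-(m+3)t-1\big),\qquad
m=\frac{T_{K/k}\big(\mu N_B(b)\,T_{M/K}(y/x)\big)}{T_{K/k}\big(\mu N_B(b)\big)}.
\]
\end{corollary*}

\begin{proof}
Since $N_B$ is multiplicative, the lemma applies to $b$, $b(y/x)$, $b(z/x)$, where products and quotients are taken in $B$. To find $m$, compare the coefficients of $t^2$ in
\[
N\big(tb-b(y/x)\big)=T_{K/k}\big(\mu N_B(b)\,N_{M/K}(t-y/x)\big).\qedhere
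\]
\end{proof}

\noindent
{\bf Remark.} With a little computation, a triple as in the lemma can be found without {\bf 2.}({\bf b}) and {\bf 2.}({\bf c}), so the theorem requires no structure theory at all. As in Haile's proof of Wedderburn's theorem \cite{H}, the elements are obtained by solving linear trace conditions.

We use the cubic norm structure of $A$ (\cite{M1}; \cite{GP}, 3.1, 3.6). Besides $N$, this involves a nondegenerate symmetric bilinear form $T$, to which orthogonality will refer, and a quadratic map $p\mapsto p^\sharp$ with bilinearization $p\times q=(p+q)^\sharp-p^\sharp-q^\sharp$. The derivative of $N$ at $p$ in the direction $q$ is $T(p^\sharp,q)$, so $T(p\times q,r)$ is symmetric in $p,q,r$. In all scalar extensions,
\[
1^\sharp=1,\quad 1\times p=T(1,p)1-p,\quad p^{\sharp\sharp}=N(p)p,\quad N(p^\sharp)=N(p)^2.
\]
We need two well-known consequences:
\begin{gather}
p^\sharp\times(q\times r)+(p\times q)\times(p\times r)
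=T(p^\sharp,q)r+T(p^\sharp,r)q+T(p\times q,r)p,\label{lin}\\
N(p\times q)=-N(p)N(q)\qquad\text{if } T(p^\sharp,q)=0.\label{mult}
\end{gather}
Indeed, linearizing $p^{\sharp\sharp}=N(p)p$ once gives $p^\sharp\times(p\times q)=N(p)q+T(p^\sharp,q)p$, and linearizing again gives \eqref{lin}. If $T(p^\sharp,q)=0$, the coefficients of $t^3$ in $N((p+tq)^\sharp)=N(p+tq)^2$ therefore give $N(p\times q)+3N(p)N(q)=2N(p)N(q)$, which is \eqref{mult}.

\vskip1mm
\noindent
\emph{Construction of the triple.} On the hyperplane $1^\perp$, the quadratic form $T(1,p^\sharp)$ has bilinearization $-T$, which is not zero there since $T$ is nondegenerate on $A$. So we may choose $b\perp1$ with $s:=T(1,b^\sharp)\neq0$. Choose $c\neq0$ orthogonal to $1,b,b^\sharp$, and let $W$ be the orthogonal complement of the nine elements
\[
1,\quad b,\quad b^\sharp,\quad c,\quad c^\sharp,\quad b\times c,\quad (b\times c)^\sharp,\quad b^\sharp\times c,\quad b\times c^\sharp.
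\]
For $0\neq d\in W$, put
\[
x=b\times(c\times d),\qquad y=c\times(b\times d),\qquad z=(b\times c)\times d.
\]
By the choice of $c$ and $W$, \eqref{mult} applies to each of these six products. Hence $x,y,z$ all have norm $N(b)N(c)N(d)\neq0$. Now bilinearize \eqref{lin} in $p$ at the pair $(1,b)$, with $q=c$ and $r=d$. The right side vanishes, because $1,b,c,d$ are pairwise orthogonal and $T(b\times c,d)=0$. The left side is
\[
(1\times b)\times(c\times d)+(1\times c)\times(b\times d)+(b\times c)\times(1\times d)=-(x+y+z).
\]
Thus \eqref{triple} holds.

\vskip1mm
\noindent
\emph{For some $d$, the triple spans a plane.} The conditions $d\in W$ and $b\times d\in W$ amount to $18$ homogeneous linear equations in $27$ unknowns. Let $d\neq0$ be a solution. By \eqref{mult}, $d':=b\times d$ and $v:=c\times d$ are nonzero. Moreover, $v$ is orthogonal to $1,b,b^\sharp$, since $d$ is orthogonal to $c$, $b\times c$, $b^\sharp\times c$. Let $x,y,z$ and $x',y',z'$ be the triples attached to $d$ and $d'$. Then $x'=b\times y$, and \eqref{lin} for $(p,q,r)=(b,c,d)$ and $(b,1,v)$ gives
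\[
z'=-b^\sharp\times v,\qquad sv=z'-b\times x.
\]
Suppose each triple spans only a line. Then $b\times x\in k(b\times y)=kz'$, so $v=\lambda b^\sharp\times v$ for some $\lambda\in k^\times$. In other words, $e:=1+\lambda b^\sharp$ satisfies $e\times v=0$. As $e^\sharp$ is a linear combination of $1,b,b^\sharp$, \eqref{mult} yields $N(e)N(v)=0$, so $e=0$. Hence $b^\sharp$ and $b=N(b)^{-1}b^{\sharp\sharp}$ lie in $k1$. But then $b^\sharp\in kb\subset1^\perp$, contrary to $s\neq0$. So one of the two triples satisfies the hypotheses of the lemma. \hfill$\square$

\begin{thebibliography}{KMRT}
\bibitem[A]{A} A. A. Albert, \emph{On exceptional Jordan division algebras}, Pacific J. Math. {\bf 15} (1965), 377--404.

\bibitem[GP]{GP} S. Garibaldi and H. P. Petersson, \emph{Outer automorphisms of algebraic groups and a Skolem-Noether theorem for Albert algebras}, Doc. Math. {\bf 21} (2016), 917--954; arXiv:1508.05696.

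\bibitem[GPR]{GPR} S. Garibaldi, H. P. Petersson and M. L. Racine, \emph{Albert algebras over commutative rings}, Cambridge University Press, 2024.

\bibitem[H]{H} D. E. Haile, \emph{A useful proposition for division algebras of small degree}, Proc. Amer. Math. Soc. {\bf 106} (1989), 317--319.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ. {\bf 44}, 1998.

\bibitem[M1]{M1} K. McCrimmon, \emph{The Freudenthal-Springer-Tits constructions of exceptional Jordan algebras}, Trans. Amer. Math. Soc. {\bf 139} (1969), 495--510.

\bibitem[M2]{M2} K. McCrimmon, \emph{The Freudenthal-Springer-Tits constructions revisited}, Trans. Amer. Math. Soc. {\bf 148} (1970), 293--314.

\bibitem[P1]{P1} H. P. Petersson, \emph{Albert division algebras in characteristic three contain cyclic cubic subfields}, Arch. Math. (Basel) {\bf 72} (1999), 40--42.

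\bibitem[P2]{P2} H. P. Petersson, \emph{Structure theorems for Jordan algebras of degree three over fields of arbitrary characteristic}, Comm. Algebra {\bf 32} (2004), 1019--1049.

\bibitem[PR]{PR} H. P. Petersson and M. L. Racine, \emph{Cubic subfields of exceptional simple Jordan algebras}, Proc. Amer. Math. Soc. {\bf 91} (1984), 31--36.

\bibitem[PT]{PT} H. P. Petersson and M. Thakur, \emph{Homogeneous Freudenthal algebras and the first Tits construction}, arXiv:2603.17649 (2026).

\bibitem[Se]{Se} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[Sh]{Sh} D. Shanks, \emph{The simplest cubic fields}, Math. Comp. {\bf 28} (1974), 1137--1152.

\bibitem[Th1]{Th1} M. Thakur, \emph{The cyclicity problem for Albert algebras}, Israel J. Math. {\bf 241} (2021); arXiv:1908.02942.

\bibitem[Th2]{Th2} M. Thakur, \emph{Albert algebras and the Tits-Weiss conjecture}, Trans. Amer. Math. Soc. {\bf 375} (2022); arXiv:1911.04976.

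\bibitem[W]{W} J. H. M. Wedderburn, \emph{On division algebras}, Trans. Amer. Math. Soc. {\bf 22} (1921), 129--135.
\end{thebibliography}
\end{document}
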